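\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\spine}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title{Detection of a random walk trail\\ in a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple random walk on a group replaces, along its trail, the labels of an i.i.d.\ scenery of law $\mu$ by labels of law $\nu$. Berger and Peres proved that the change can always be detected on $\mathbb{Z}^d$, and that it can be undetectable when the walk has positive speed. We treat groups of zero speed and show that the answer is governed by volume growth. The trail is detectable for all $\mu\neq\nu$ if the growth is polynomial, and more generally if it is at most $r^{\exp((\log\log r)^a)}$ with $a<1$. It is undetectable for all $\nu$ close to $\mu$ if the growth is at least $r^{(\log r)^\ee}$. Thus a linear or elementary amenable group can hide the trail if and only if it is not virtually nilpotent. On every transient group, we prove that the infimum of the Kullback--Leibler divergences allowing detection is the asymptotic entropy divided by the escape probability. Finally, the likelihood ratio can be square integrable only on nonamenable groups.
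\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\Gamma$ be an infinite group with identity $e$, generated by a finite symmetric set $\Sigma\not\ni e$. We write $d$ for the distance in its Cayley graph, $B(x,r)$ for closed balls, $B(r)=B(e,r)$ and $V(r)=\#B(r)$. Let $X$ be the simple random walk started at $e$, and set
\[
\spine_t=\{X_0,\dots,X_t\},\qquad \spine=\bigcup_{t\geq0}\spine_t .
\]
Our problem depends only on $\spine$, so we let the walk stay put with probability $1/2$ at each step. We call $\spine$ the trail, or the spine. Its sites are special and all other sites are normal.

Let $\mu$ and $\nu$ be probability measures with full support on a finite alphabet $\Omega$. We observe a scenery $\omega\in\Omega^\Gamma$, drawn from one of two laws.
\begin{itemize}
\item Under $P$, the labels $\omega_x$ are independent with law $\mu$.
\item Under $Q$, they are independent given $X$, with law $\nu$ at special sites and $\mu$ at normal sites. The walk is not observed.
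\end{itemize}
We say that the trail is \emph{visible} if $P$ and $Q$ are mutually singular, and \emph{hidden} if they are equivalent. When the walk is transient, one of the two always holds \cite[Proposition 1.1]{BP}. When it is recurrent, $\spine=\Gamma$ and the trail is visible for all $\mu\neq\nu$. The question is: \emph{on which groups can the trail be hidden for some $\nu\neq\mu$?}

We measure the dissimilarity of the two laws by
\[
\KL=\sum_{i\in\Omega}\nu(i)\log\frac{\nu(i)}{\mu(i)}\qquad\text{and}\qquad D_2=\log\sum_{i\in\Omega}\frac{\nu(i)^2}{\mu(i)} .
\]

\subsection{Motivation}

This detection problem was posed by Berger and Peres. For simple random walk they proved three results \cite[Theorems 1.2 and 1.3]{BP}.
\begin{itemize}
\item On $\mathbb{Z}^d$, in every dimension, the trail is visible for all $\mu\neq\nu$.
\item If the walk has positive speed, the trail is hidden for some $\mu\neq\nu$.
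\item If $\Gamma$ is nonamenable, then $dQ/dP\in L^2(P)$ for some $\mu\neq\nu$.
\end{itemize}
They also gave a relative entropy criterion for rays in trees. These results leave undecided the converses of the last two statements. They do not cover the lamplighter group over $\mathbb{Z}$, for instance, or any group of intermediate growth. To our knowledge these cases have remained open. The related works \cite{ACHZ,CZ} concern paths in lattices and trees.

Our terminology comes from Aza\"is and Henry \cite{AH}, who look for a spine of special individuals in a Galton--Watson tree. They select the most atypical lineage, which they call the Ugly Duckling. They then bound the expected number of normal lineages that imitate it, using the many-to-one formula and large deviations. The method succeeds when the growth rate of the set of candidates is smaller than a divergence. We show that a similar comparison answers the question above, once the candidates are chosen correctly. On a group there are two relevant families of candidates: coarse approximations of the whole trajectory, and small balls which the walk happens to fill.

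\subsection{Aim of the paper}

Write $V(r)=r^{\Delta(r)}$. We consider two growth conditions, each required for all large $r$:
\begin{align}
\log\Delta(r)&\leq(\log\log r)^a &&\text{for some } a\in(0,1),\tag{Slow}\label{slow}\\
\log\Delta(r)&\geq\ee\log\log r &&\text{for some } \ee>0.\tag{Fast}\label{fast}
\end{align}
Polynomial growth satisfies \eqref{slow}. Growth at least $\exp(r^\alpha)$, for any $\alpha>0$, satisfies \eqref{fast}. We prove the following.
\begin{enumerate}
\item Under \eqref{slow}, the trail is visible for all $\mu\neq\nu$. Under \eqref{fast}, it is hidden whenever $D_2$ is small (Theorem \ref{thm:main}). In particular, positive speed is not necessary for hiding the trail.
\item On every transient group, the infimum of $\KL$ over visible pairs equals the asymptotic entropy divided by the escape probability (Theorem \ref{thm:KL}).
\item On an amenable group, $Q$ has no density in $L^2(P)$ unless $\mu=\nu$ (Theorem \ref{thm:L2}).
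\end{enumerate}
The first result says nothing about groups satisfying neither condition. We know of no such group, and return to this point in Section \ref{s:ex}.

The main difficulty lies in the case \eqref{fast}. On amenable groups the second moment of the likelihood is infinite, by the third result. We therefore condition on the spine, and have to control the arbitrarily large dense patches that it contains.

Section \ref{s:lik} expresses the likelihood in terms of the spine. Section \ref{s:duck} describes the tests and states the theorems. The case \eqref{slow} is proved in Section \ref{s:slow}. Section \ref{s:dense} studies the dense patches, and Section \ref{s:fast} deduces the case \eqref{fast}. The other two theorems are proved in Section \ref{s:other}, and Section \ref{s:ex} gives examples. Three intermediate lemmas are proved in Appendix \ref{app}.

\section{The likelihood seen from the spine}\label{s:lik}

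We write $\PP$ for the joint law of $X$ and the perturbed scenery, and $\PP_x$ when the walk starts at $x$. Let $X'$ be an independent walk from $e$, with trail $\spine'$. The symbols $\PP'$ and $\EE'$ refer to $X'$ alone. The constants $c,C>0$ may change from line to line. They depend only on the Cayley graph and on exponents fixed in advance.

Let $p_t(x,y)$ be the transition probabilities and $g=\sum_{t\geq0}p_t$ the Green function. With $H$ denoting Shannon entropy, the asymptotic entropy and the escape probability are
\[
h=\lim_{t\to\infty}H(X_t)/t,\qquad \gamma=\PP(X_t\neq e\text{ for all }t\geq1).
\]
For a transient walk $\gamma>0$, and almost surely
\begin{equation}\label{eq:lln}
\frac{\#\spine_t}{t}\longrightarrow\gamma,\qquad -\frac1t\log g(e,X_t)\longrightarrow h .
\end{equation}
See \cite{De} for the first limit and \cite{BePe,BHM} for the second. Also, $h>0$ if and only if the walk has positive speed \cite[Chapter 14]{LP}.

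Put $\ell=\nu/\mu$. The likelihood ratio of $Q$ to $P$ for the labels in $B(n)$ is
\[
Z_n=\EE'\prod_{x\in\spine'\cap B(n)}\ell(\omega_x).
\]
The next proposition is the spine argument of \cite{LPP}. Its statements involving $D_2$ are essentially in \cite{BP}.

\begin{prop}\label{prop:spine}
Assume that the walk is transient. Let $\mathcal{G}$ be generated by $X$ and the labels of the special sites. Then
\[
\EE[Z_n\mid\mathcal{G}]=\EE'\prod_{x\in\spine\cap\spine'\cap B(n)}\ell(\omega_x),\qquad
\EE[Z_n\mid X]=\EE'\,e^{D_2\#(\spine\cap\spine'\cap B(n))}.
\]
If either sequence has an almost surely finite lower limit, the trail is hidden. Moreover, $Q$ has a density in $L^2(P)$ if and only if $\EE\EE'e^{D_2\#(\spine\cap\spine')}<\infty$.
\end{prop}

\begin{proof}
The function $\ell$ has mean $1$ under $\mu$ and $e^{D_2}$ under $\nu$, which gives the two identities. If either lower limit is finite, the conditional Fatou lemma gives $\liminf Z_n<\infty$ almost surely under $Q$. Since $1/Z_n$ is a positive $Q$-martingale, $Z_n$ then has a finite limit. The singular part of $Q$ is carried by $\{\limsup Z_n=\infty\}$, so $Q\ll P$. By the dichotomy of \cite{BP}, the trail is hidden. The last assertion follows from $\int Z_n^2\,dP=\EE Z_n$ and monotone convergence.
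\end{proof}

We also use Khas'minskii's lemma. Let $L$ be the total time spent by the walk in a set $U$. Then
\begin{equation}\label{eq:khas}
\sup_{x\in U}\EE_xL\leq M\quad\Longrightarrow\quad\sup_{x\in\Gamma}\EE_xe^{L/(2M)}\leq2,
\end{equation}
because the Markov property gives $\EE_xL^k\leq k!\,M^k$.

\section{Ugly Ducklings in a group}\label{s:duck}

\subsection{Selection among candidates}

Suppose that for each $n$ we have a finite set $\mathfrak{C}_n$ of candidates. To each candidate $\mathbf{c}$ we attach an event $E_{\mathbf{c}}$, which says that its labels are atypical. If, along some sequence,
\begin{equation}\label{eq:duck}
\#\mathfrak{C}_n\cdot\max_{\mathbf{c}\in\mathfrak{C}_n}P(E_{\mathbf{c}})\longrightarrow0
\qquad\text{and}\qquad Q\Big(\bigcup_{\mathbf{c}\in\mathfrak{C}_n}E_{\mathbf{c}}\Big)\longrightarrow1,
\end{equation}
then the total variation distance between $P$ and $Q$ is $1$, and the trail is visible.

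The following heuristic explains the growth conditions. A dense patch of $k$ special sites first appears at a time of order $\exp(k^{1-\eta})$, for some small $\eta>0$. The number of its possible positions is at most $V(\exp(k^{1-\eta}))$, and normal sites imitate it with probability $e^{-ck}$.
\begin{itemize}
\item If the growth is polynomial, there are $e^{o(k)}$ candidates. The patch stands out, however close $\nu$ is to $\mu$.
\item Under \eqref{fast}, there are at least $\exp(k^{(1-\eta)(1+\ee)})$ candidates. When $\eta$ is small compared with $\ee$, many of them imitate the patch.
\end{itemize}

\subsection{Theoretical results}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Under \eqref{slow}, the trail is visible for all $\mu\neq\nu$.
\item[(ii)] Under \eqref{fast}, there is $\beta=\beta(\Gamma,\Sigma)>0$ such that
\begin{equation}\label{eq:quenched}
\EE'e^{\beta\#(\spine\cap\spine')}<\infty\quad\text{almost surely}.
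\end{equation}
Consequently, the trail is hidden whenever $D_2\leq\beta$.
\end{enumerate}
\end{thm}

A finitely generated group which is linear or elementary amenable either has exponential growth or is virtually nilpotent \cite{Ti,Ch}. In the second case its growth is polynomial. This gives the following classification.

\begin{cor}\label{cor}
Let $\Gamma$ be linear or elementary amenable. The trail is hidden for some $\mu\neq\nu$ if and only if $\Gamma$ is not virtually nilpotent.
\end{cor}

The next two theorems need no growth assumption. They identify what positive speed and nonamenability are equivalent to.

\begin{thm}\label{thm:KL}
Assume that the walk is transient. If $\KL<h/\gamma$, the trail is hidden. For every $K>h/\gamma$, there are laws on $\{0,1\}$ with $\KL\leq K$ for which it is visible. In particular, all pairs with sufficiently small $\KL$ give a hidden trail if and only if the walk has positive speed.
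\end{thm}

\begin{thm}\label{thm:L2}
If $\Gamma$ is amenable, then $\EE\EE'e^{\beta\#(\spine\cap\spine')}=\infty$ for every $\beta>0$. Together with \cite[Theorem 1.3]{BP}, this shows that $Q$ has a density in $L^2(P)$ for some $\mu\neq\nu$ if and only if $\Gamma$ is nonamenable.
\end{thm}

In the terminology of \cite{BPP}, simple random walk has exponential intersection tails exactly on nonamenable groups. On $\mathbb{Z}^d$ their failure goes back to \cite{KMSS}. On an amenable group satisfying \eqref{fast}, the expectation \eqref{eq:quenched} is finite although its average over $X$ is infinite for every $\beta>0$. A gap between quenched and annealed thresholds was established for collision local times on $\mathbb{Z}^d$ in \cite{BGH}.

\section{Proof of Theorem \ref{thm:main} in the slow growth case}\label{s:slow}

We scan over balls, as Berger and Peres do on $\mathbb{Z}^d$. An averaging argument replaces their Green function estimates.

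\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that the walk is transient. By \eqref{slow},
\begin{equation}\label{eq:slowV}
\log V(r)\leq(\log r)^{1+o(1)}.
\end{equation}
Hence infinitely many integers $r$ satisfy $V(2r)\leq r^{1/10}V(r)$, since otherwise $\log V(2^j)\geq cj^2$. We let $r\to\infty$ along these integers.

\medskip\noindent\textbf{Step 1: Finding new sites.}
Let $m=\lfloor r^{3/2}\rfloor$, and let $G$ be the event that $\#\spine_m\geq\gamma m/2$ and $\spine_m\subset B(r)$. The Carne--Varopoulos bound states that $p_t(x,y)\leq2e^{-d(x,y)^2/(2t)}$ \cite[Chapter 13]{LP}. It gives
\[
\PP(\spine_m\not\subset B(r))\leq2mV(m)e^{-r^2/(2m)}\longrightarrow0 .
\]
With \eqref{eq:lln}, we get $\PP(G)\geq1/2$ for large $r$. In particular $V(r)\geq\gamma m/2$.

Let $U\subset\Gamma$ with $\#U\leq V(r)/2$. If $z$ is uniform in $B(r)$, then for each $y$ we have $zy\in U$ with probability at most $1/2$. Given $X$, the proportion of $z\spine_m$ lying outside $U$ has mean at least $1/2$. It is therefore at least $1/4$ with probability at least $1/4$. Hence some deterministic $z(U)\in B(r)$ satisfies
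\begin{equation}\label{eq:new}
\PP\big(G,\ \#(z(U)\spine_m\setminus U)\geq\gamma m/8\big)\geq1/8 .
\end{equation}

\medskip\noindent\textbf{Step 2: Filling a ball.}
Suppose that the set $U$ visited so far lies in $B(2r)$ and has fewer than $V(r)/2$ elements. Consider the following round. The walk follows prescribed geodesics to $e$ and then to $z(U)$, which takes at most $3r$ steps. Its next $m$ increments then realize the event in \eqref{eq:new}.

Given the past, this has probability at least $(2\#\Sigma)^{-3r}/8$. The round keeps the walk in $B(2r)$ and adds at least $\gamma m/8$ sites. At most $\lceil4V(r)/(\gamma m)\rceil\leq CV(r)/m$ rounds are needed to reach $V(r)/2$ sites. Thus, for some integer $T_0\leq CV(r)$,
\[
\PP\big(\#(\spine_{T_0}\cap B(2r))\geq V(r)/2\big)\geq\exp\big(-CV(r)r^{-1/2}\big).
\]
Set $T=\lceil\exp(V(r)r^{-2/5})\rceil$. The first $T$ increments contain $\lfloor T/T_0\rfloor=T^{1-o(1)}$ independent blocks of length $T_0$. With probability tending to $1$, there is therefore $z\in B(T)$ such that
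\begin{equation}\label{eq:patch}
\#(\spine\cap B(z,2r))\geq V(r)/2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Growth against divergence.}
Choose $i\in\Omega$ with $\delta=\nu(i)-\mu(i)>0$. The candidates are the points $z\in B(T)$, with
\[
E_z=\Big\{\sum_{x\in B(z,2r)}\big(\one_{\omega_x=i}-\mu(i)\big)\geq\delta V(r)/4\Big\}.
\]
By Hoeffding's inequality,
\[
P(E_z)\leq\exp\Big(-\frac{\delta^2V(r)^2}{8V(2r)}\Big)\leq\exp\big(-\delta^2V(r)r^{-1/10}/8\big).
\]
The same bound holds for $\PP(E_z^c\mid X)$ when $z$ satisfies \eqref{eq:patch}. This gives the second condition in \eqref{eq:duck}.

For the first, note that $\log\log T\leq\log V(r)$. By \eqref{slow} and \eqref{eq:slowV}, $\Delta(T)\leq r^{o(1)}$. Therefore
\[
\log V(T)=\Delta(T)\log T\leq V(r)\,r^{-2/5+o(1)},
\]
and $V(T)\max_zP(E_z)\to0$.
\end{proof}

\section{On the dense patches of the spine}\label{s:dense}

In this section and the next we assume \eqref{fast}. Fix $b\in(1,1+\ee)$ and an integer $A\geq6$ such that
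\begin{equation}\label{eq:A}
(A-5)b\geq A+2 .
\end{equation}
Put $w(s)=\exp(-(\log(1+s))^b)$. A nonempty set $Y\subset\Gamma$ is called \emph{thin} if
\[
\#(Y\cap B(z,s))\leq(7s)^A\qquad\text{for all }z\in\Gamma\text{ and }s\geq1 .
\]
We need three lemmas, whose proofs are in Appendix \ref{app}.

\begin{lem}\label{lem:heat}
We have $g(x,y)\leq Cw(d(x,y))^2$. Moreover, for every $k$,
\[
\sup_{x,z}\PP_x\big(d(X_t,z)\leq t^{1/4}\big)=O(t^{-k}).
\]
\end{lem}

\begin{lem}\label{lem:thin}
Let $Y$ be thin, $x\in\Gamma$, $t\geq0$ and $r\geq1$. Let $L$ be the total time spent by $X$ within distance $2r$ of $Y$. Then, for a constant $c_0>0$,
\[
\EE_x\big[(1\vee d(X_t,Y))^{-16}\big]\leq C(1+t)^{-4},\qquad \EE_xL\leq Cr^4,\qquad \EE_xe^{c_0L/r^4}\leq2 .
\]
\end{lem}

\begin{lem}\label{lem:tour}
Let $z_0,\dots,z_n$ be points of a metric space, and let $\rho_i=\min_{j<i}d(z_i,z_j)$. Consider a path that starts at $z_0$ and visits the other points in any order, with step lengths $l_1,\dots,l_n$. Then
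\[
\sum_{i=1}^n\log^+\rho_i\leq\sum_{k=1}^n(1+\log^+l_k).
\]
\end{lem}

We now sort the special sites by the scale at which the spine is dense around them. Let $r_0\geq4$ be a large constant and $\mathcal{R}=\{r_0,2r_0,4r_0,\dots\}$. The constants $C$ do not depend on $r_0$. A site $x\in\spine$ has \emph{rank} $r$ if $r$ is the largest element of $\mathcal{R}$ with
\[
\#(\spine\cap B(x,r))>r^A .
\]
It is \emph{light} if there is no such element. For fixed $x$, this inequality has probability at most $Cr^{4-A}$, by Lemma \ref{lem:thin} with $Y=\{x\}$. So almost surely every special site is light or has a finite rank.

Suppose that $x$ has rank $r$, or that $x$ is light and $r=r_0$. For $s\geq r$ the interval $(s,2s]$ meets $\mathcal{R}$, so
\begin{equation}\label{eq:vol}
\#(\spine\cap B(x,s))\leq(2s)^A\qquad\text{for all }s\geq r .
\end{equation}
Since $w$ decays faster than any power, it follows that
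\begin{equation}\label{eq:sumw}
\sum_{y\in\spine}w(d(x,y))\leq\sum_{k\geq0}\big(2(k\vee r)\big)^Aw(k)\leq Cr^A .
\end{equation}

An \emph{$(r,n)$-lineage} is a sequence $x_1,\dots,x_n$ of sites of rank $r$ at mutual distances greater than $4r$. Their order need not be the one in which $X$ visits them. With $x_0=e$, the \emph{length} of the lineage is
\[
\Lambda=\sum_{k=1}^n\log\big(1+d(x_{k-1},x_k)\big).
\]

\begin{prop}\label{prop:sparse}
Let $\mathcal{E}_{r,n}$ be the event that some $(r,n)$-lineage has length at most $nr^{A-5}$. If $r_0$ is large enough, then $\PP(\mathcal{E}_{r,n})\leq e^{-nr}$ for all $r\in\mathcal{R}$ and $n\geq1$.
\end{prop}

\begin{proof}
We bound the expected number of short lineages. We index them by times, since there are too many possible positions.

\medskip\noindent\textbf{Step 1: Two estimates at fixed times.}
Fix integers $0=t_0\leq t_1<\dots<t_n$ and put $t_{n+1}=\infty$. Define
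\[
Y_i=\{X_{t_0},\dots,X_{t_i}\},\qquad\rho_i=d(X_{t_i},Y_{i-1}),\qquad
L=\sum_{i=1}^n\#\{t\in[t_i,t_{i+1}):d(X_t,Y_i)\leq2r\}.
\]
Let $\Theta$ be the event that $Y_n$ is thin. On $\Theta$ every $Y_i$ is thin, and $Y_i$ is determined at time $t_i$. Lemma \ref{lem:thin} and the Markov property at the times $t_i$ give
\begin{equation}\label{eq:two}
\EE\big[\one_\Theta\, e^{c_0L/r^4}\big]\leq2^n,\qquad
\EE\Big[\one_\Theta\prod_{i=1}^n(1\vee\rho_i)^{-16}\Big]\leq C^n\prod_{i=1}^n(1+t_i-t_{i-1})^{-4}.
\end{equation}

\medskip\noindent\textbf{Step 2: From a lineage to a sequence of times.}
Let $x_1,\dots,x_n$ realize $\mathcal{E}_{r,n}$. The balls $B(x_k,r)$ are disjoint. Let $y_k$ be the first site of $B(x_k,r)$ visited by $X$, and let $t_1<\dots<t_n$ be the times of these first visits, sorted. We claim that, for these times,
\begin{equation}\label{eq:three}
\Theta\text{ holds},\qquad L\geq nr^A,\qquad\sum_{i=1}^n\log^+\rho_i\leq2nr^{A-5}.
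\end{equation}

The points $y_k$ are at mutual distances greater than $2r$. If a ball $B(z,s)$ contains two of them, say $y_k$ and $y_l$, then $s>r$ and $B(z,s)\subset B(x_k,3s)$. By \eqref{eq:vol}, it contains at most $(6s)^A$ special sites. Any other ball contains at most two points of $Y_n=\{e,y_1,\dots,y_n\}$. Hence $Y_n$ is thin.

The walk visits $B(x_k,r)$ more than $r^A$ times. Each visit takes place within distance $2r$ of $y_k$, and no earlier than the first visit to $y_k$. It is thus counted in $L$. As the balls are disjoint, $L\geq nr^A$.

Finally, the $k$-th step of the path $e,y_1,\dots,y_n$ has length at most $2r(1+d(x_{k-1},x_k))$. Lemma \ref{lem:tour} gives
\[
\sum_{i=1}^n\log^+\rho_i\leq n(1+\log2r)+\Lambda\leq2nr^{A-5}.
\]

\medskip\noindent\textbf{Step 3: First moment.}
For fixed times, Markov's inequality bounds the probability of \eqref{eq:three} by
\[
\exp\Big(16nr^{A-5}-\frac{c_0}2nr^{A-4}\Big)\;
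\EE\Big[\one_\Theta\,e^{c_0L/(2r^4)}\prod_{i=1}^n(1\vee\rho_i)^{-8}\Big].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:two}, the expectation is at most $C^n\prod_i(1+t_i-t_{i-1})^{-2}$. Summing over the times, we obtain
\[
\PP(\mathcal{E}_{r,n})\leq C^n\exp\Big(16nr^{A-5}-\frac{c_0}2nr^{A-4}\Big).
\]
Since $A\geq6$, this is at most $e^{-nr}$ for large $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the fast growth case}\label{s:fast}

By visiting a patch of rank $r$, the walk $X'$ meets at most $Cr^A$ special sites. We show that travelling between such patches is far more expensive.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:sparse} and the Borel--Cantelli lemma, almost surely only finitely many of the events $\mathcal{E}_{r,n}$ occur. Fix such a trajectory $X$, for which also every special site is light or has finite rank. Let $N_0$ be the number of light sites in $\spine'$, and $N_r$ the number of sites of rank $r$ in $\spine'$. Then
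\[
\#(\spine\cap\spine')=N_0+\sum_{r\in\mathcal{R}}N_r .
\]

\medskip\noindent\textbf{Step 1: Light sites.}
By Lemma \ref{lem:heat} and \eqref{eq:sumw}, every light site $x$ satisfies $\sum_{y\in\spine}g(x,y)\leq M$, where $M=Cr_0^A\geq1$ is deterministic. By \eqref{eq:khas},
\begin{equation}\label{eq:light}
\EE'e^{N_0/(2M)}\leq2 .
\end{equation}

\medskip\noindent\textbf{Step 2: Sites of rank $r$.}
Let $J_r$ be the supremum of the $n\geq0$ for which $\spine'$ contains an $(r,n)$-lineage. The balls of radius $4r$ around a maximal lineage cover all sites of rank $r$ in $\spine'$. So \eqref{eq:vol} gives $N_r\leq(8r)^AJ_r$.

Order the sites of a lineage as $X'$ first visits them. The Markov property and Lemma \ref{lem:heat} give
\[
\PP'(J_r\geq n)\leq\sum\prod_{k=1}^ng(x_{k-1},x_k)\leq C^n\sum\prod_{k=1}^nw(d(x_{k-1},x_k))^2,
\]
where the sums run over all $(r,n)$-lineages. Suppose that $\mathcal{E}_{r,n}$ does not occur. By convexity of $u\mapsto u^b$ and \eqref{eq:A}, every lineage satisfies
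\[
\prod_{k=1}^nw(d(x_{k-1},x_k))\leq\exp\big(-n(\Lambda/n)^b\big)\leq\exp(-nr^{A+2}).
\]
We use this for one of the two factors. We sum the other over $x_n,\dots,x_2$ by \eqref{eq:sumw}, and then over $x_1$. Put $W=\sum_{y\in\spine}w(d(e,y))$, which is finite by \eqref{eq:sumw} applied at $e$. We obtain
\[
\PP'(J_r\geq n)\leq W(Cr^A)^n\exp(-nr^{A+2}).
\]
If $r_0$ is large enough, this implies
\[
\exp(8^Ar^{A+1}n)\,\PP'(J_r\geq n)\leq W2^{-n}.
\]
This holds for all but finitely many pairs $(r,n)$. Summing over $n$ shows that $\EE'e^{rN_r}$ is finite for every $r$, and at most $1+W$ for all but finitely many $r$. Hence
\begin{equation}\label{eq:heavy}
\sup_{r\in\mathcal{R}}\EE'e^{rN_r}<\infty .
\end{equation}

\medskip\noindent\textbf{Step 3: Summing over the ranks.}
Let $\beta=1/(4M)$. Then
\[
\beta\,\#(\spine\cap\spine')\leq\frac12\cdot\frac{N_0}{2M}+\sum_{r\in\mathcal{R}}\frac1r\cdot rN_r,
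\]
and the weights add up to $1/2+2/r_0\leq1$. By convexity,
\[
e^{\beta\#(\spine\cap\spine')}\leq1+\frac12e^{N_0/(2M)}+\sum_{r\in\mathcal{R}}\frac1re^{rN_r}.
\]
Now \eqref{eq:light} and \eqref{eq:heavy} give \eqref{eq:quenched}. By Proposition \ref{prop:spine}, the trail is hidden when $D_2\leq\beta$.
\end{proof}

\section{Proofs of Theorems \ref{thm:KL} and \ref{thm:L2}}\label{s:other}

\subsection{The Kullback--Leibler threshold}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
\textbf{Step 1: Below the threshold.}
Choose $\theta$ with $\gamma\KL<\theta<h$, and set $\Pi_t=\prod_{x\in\spine_t}\ell(\omega_x)$. By \eqref{eq:lln} and the law of large numbers, $t^{-1}\log\Pi_t\to\gamma\KL$. So $\Pi^*=\sup_te^{-\theta t}\Pi_t$ is almost surely finite.

Let $\tau_n$ be the least $t$ with $\spine\cap\spine'\cap B(n)\subset\spine_t$. It is finite, and $X_{\tau_n}\in\spine'$. By Proposition \ref{prop:spine},
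\[
\EE[Z_n\mid\mathcal{G}]=\sum_{t\geq0}\Pi_tU_{n,t}\leq\Pi^*\sum_{t\geq0}e^{\theta t}U_{n,t},
\qquad
U_{n,t}=\EE'\Big[\one_{\tau_n=t}\prod_{x\in\spine_t\setminus(\spine'\cap B(n))}\ell(\omega_x)^{-1}\Big].
\]
The function $1/\ell$ has mean $1$ under $\nu$. Therefore $\EE[U_{n,t}\mid X]=\PP'(\tau_n=t)\leq g(e,X_t)$. By \eqref{eq:lln}, $\sum_te^{\theta t}g(e,X_t)$ is almost surely finite. The conditional Fatou lemma gives
\[
\liminf_{n\to\infty}\sum_{t\geq0}e^{\theta t}U_{n,t}<\infty\quad\text{almost surely}.
\]
By Proposition \ref{prop:spine}, the trail is hidden.

\medskip\noindent\textbf{Step 2: Above the threshold.}
Let $K>h/\gamma$. Choose $\eta\in(0,1)$ with $(1-\eta)^2K\gamma>h+\eta$, and then $m$ with $H(X_m)<m(h+\eta)$. On $\{0,1\}$, take
\[
\nu(1)=\delta,\qquad\mu(1)=e^{-K/\delta}.
\]
For small $\delta$ we have $\mu(1)<\nu(1)$, and hence $\KL\leq K$.

The candidates are the sequences $\mathbf{c}=(z_0=e,z_1,\dots,z_n)$ such that
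\[
\prod_{j=1}^np_m(z_{j-1},z_j)\geq e^{-nm(h+\eta)}.
\]
There are at most $e^{nm(h+\eta)}$ of them. Put $k=\lceil(1-\eta)\delta\gamma mn\rceil$. Let $E_{\mathbf{c}}$ be the event that at least $k$ sites of $\bigcup_{j<n}B(z_j,m)$ have label $1$.

By the law of large numbers and \eqref{eq:lln}, with probability tending to $1$ the sequence $(X_{jm})_{j\leq n}$ is a candidate and $\spine_{mn}$ contains at least $k$ sites with label $1$. This gives the second condition in \eqref{eq:duck}. If $\delta$ is small enough, then for every $n$,
\[
P(E_{\mathbf{c}})\leq\binom{nV(m)}{k}e^{-Kk/\delta}
\leq\Big(\frac{3V(m)}{(1-\eta)\delta\gamma m}\,e^{-K/\delta}\Big)^k
\leq e^{-(1-\eta)^2K\gamma mn}.
\]
The first condition in \eqref{eq:duck} follows from the choice of $\eta$.
\end{proof}

This proof does not use laziness, so $h/\gamma$ may equally be computed for the walk that never stays put.

\subsection{Square integrability}

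\begin{proof}[Proof of Theorem \ref{thm:L2}]
The recurrent case is immediate, so assume that the walk is transient. We confine both walks to a finite set in which they cover a fixed proportion of the sites, at a small cost in entropy.

\medskip\noindent\textbf{Step 1: A F{\o}lner set without bottlenecks.}
Let $\partial F$ be the set of edges with exactly one endpoint in $F$. A transient group has at least cubic growth, and hence there is $\kappa>0$ such that $\#\partial F\geq2\kappa(\#F)^{2/3}$ for all finite $F$ \cite{CSC,Wo}.

Fix a small $\eta>0$. By amenability, some nonempty finite set satisfies
\[
\#\partial F\leq\eta\,\#F+\kappa(\#F)^{2/3}.
\]
As in the usual extraction of expanding subgraphs, we choose such a set of minimal cardinality $N$. The two inequalities give $\kappa N^{2/3}\leq\eta N$. Thus
\[
N\geq(\kappa/\eta)^3\qquad\text{and}\qquad\#\partial F\leq2\eta N .
\]
Let $U\subset F$ have cardinality $k\in[1,N/2]$. By minimality, the number of edges between $U$ and $F\setminus U$ is
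\begin{equation}\label{eq:cut}
\frac{\#\partial U+\#\partial(F\setminus U)-\#\partial F}{2}\geq\frac\kappa2\big(k^{2/3}+(N-k)^{2/3}-N^{2/3}\big)\geq\frac\kappa6k^{2/3}.
\end{equation}

\medskip\noindent\textbf{Step 2: The confined walk.}
Let $\widetilde X$ be the walk on $F$ in which moves leaving $F$ are suppressed. It is lazy, symmetric and irreducible. Write $q_t$ for its transition probabilities.

Let $\Phi(u)$ be the smallest probability of leaving $U$ in one step from a uniform point of $U$, over nonempty $U\subset F$ with $\#U\leq(u\wedge\frac12)N$. Morris and Peres \cite[Theorem 1]{MP} prove that
\[
|Nq_t(x,y)-1|\leq\xi\qquad\text{whenever}\qquad t\geq1+\int_{4/N}^{4/\xi}\frac{4\,du}{u\,\Phi(u)^2}.
\]
By \eqref{eq:cut}, $\Phi(u)\geq c(uN)^{-1/3}$. Taking $\xi=N/s$ with $s\geq1$, we get $q_t(x,y)\leq1/N+1/s$ for $t\geq1+Cs^{2/3}$. Hence $q_t(y,y)\leq1/N+C(1+t)^{-3/2}$, and
\[
\sum_{t=0}^Nq_t(y,y)\leq C_1,
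\]
where $C_1$ does not depend on $\eta$. For a given starting point, let $\pi(y)$ be the probability of visiting $y$ by time $N$. The expected number of these visits is at most $C_1\pi(y)$. So $\sum_y\pi(y)\geq N/C_1$, and by the Cauchy--Schwarz inequality $\sum_y\pi(y)^2\geq N/C_1^2$.

\medskip\noindent\textbf{Step 3: Change of measure.}
The likelihood ratio of a step of $\widetilde X$ with respect to $X$ is at most $2$. It equals $1$ unless the current site is an endpoint of an edge of $\partial F$. The uniform law on $F$ is stationary. So the relative entropy of the first $N$ steps, averaged over the starting point, is at most $\#\partial F\leq2\eta N$.

Choose a starting point for which this bound holds, and translate $F$ so that this point is $e$. Jensen's inequality for two independent confined walks gives
\[
\log\EE\EE'e^{\beta\#(\spine\cap\spine')}\geq\beta\sum_{y\in F}\pi(y)^2-4\eta N\geq\big(\beta/C_1^2-4\eta\big)N .
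\]
The right-hand side tends to infinity as $\eta\to0$. The statement about densities follows from Proposition \ref{prop:spine}.
\end{proof}

\section{Examples}\label{s:ex}

The three theorems separate four classes of groups. In the table, the first and last columns ask whether the property holds for some $\mu\neq\nu$.

\begin{center}
\begin{tabular}{l|c|c|c}
 & Hidden & Hidden for all small $\KL$ & Density in $L^2$\\\hline
Virtually nilpotent & no & no & no\\
Zero speed and \eqref{fast} & yes & no & no\\
Amenable with positive speed & yes & yes & no\\
Nonamenable & yes & yes & yes
\end{tabular}
\end{center}

The second row contains the lamplighter groups over $\mathbb{Z}$ and $\mathbb{Z}^2$, the Baumslag--Solitar group $BS(1,2)$ and the first Grigorchuk group. The third contains the lamplighter groups over $\mathbb{Z}^d$ for $d\geq3$ \cite{KV}. On the regular tree of degree $q+1\geq3$, the non-lazy walk has $h=\frac{q-1}{q+1}\log q$ and $\gamma=\frac{q-1}q$. The threshold of Theorem \ref{thm:KL} is then $\frac q{q+1}\log q$.

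What Theorem \ref{thm:main} leaves open is tied to the possible growth rates of groups. Corollary \ref{cor} would extend to all groups if every group that is not virtually nilpotent satisfied \eqref{fast}. This bound is far weaker than the bound $\exp(c\sqrt r)$ of Grigorchuk's gap conjecture \cite{Gr}. Conversely, by Theorem \ref{thm:main}(i), extending Corollary \ref{cor} to all groups would show that \eqref{slow} forces virtual nilpotence. That goes beyond the range $V(r)\leq r^{(\log\log r)^c}$ of Shalom and Tao \cite{ST}.

\appendix

\section{Proofs of intermediate lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:heat}}

We use the averaging argument of \cite{CSC}. Let $f=p_t(e,\cdot)$ and $u_t=\|f\|_2^2$. The transition operator $\mathsf{K}$ satisfies $0\leq\mathsf{K}\leq I$, so
\[
u_t-u_{t+1}=\langle f,(I-\mathsf{K}^2)f\rangle\geq\langle f,(I-\mathsf{K})f\rangle=\frac1{4\#\Sigma}\sum_{\sigma\in\Sigma}\|f-f(\cdot\,\sigma)\|_2^2 .
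\]
For $r\geq1$, let $\bar f(x)$ be the average of $f(xy)$ over $y\in B(r)$. Then
\[
\|\bar f\|_2\leq V(r)^{-1/2},\qquad\|f-\bar f\|_2\leq r\max_{\sigma\in\Sigma}\|f-f(\cdot\,\sigma)\|_2 .
\]
As long as $u_t\geq4/V(r)$, it follows that $u_t-u_{t+1}\geq u_t/(16\,\#\Sigma\,r^2)$. Since $u_t$ is nonincreasing, we get $u_t\leq4/V(r)+e^{-ct/r^2}$. Also $p_t(x,y)\leq u_{\lfloor t/2\rfloor}$ by the Cauchy--Schwarz inequality. Taking $r=t^{1/3}$ gives
\begin{equation}\label{eq:heat}
p_t(x,y)\leq\frac4{V(t^{1/3})}+Ce^{-ct^{1/3}}.
\end{equation}
By \eqref{fast}, $V(r)\geq\exp((\log r)^{1+\ee})$ for large $r$. Since $b<1+\ee$, we deduce that $p_t(x,y)\leq C(1+t)^{-2}w(t)^2$. Summing over $t\geq d(x,y)$ proves the first assertion.

For the second, we use a theorem of Breuillard, Green and Tao \cite[Corollary 11.2]{BGT}. For every $K$ there is $r_K$ with the following property: if $V(2r)\leq KV(r)$ for some integer $r\geq r_K$, then $\Gamma$ is virtually nilpotent. Our group has superpolynomial growth, so $V(2r)/V(r)\to\infty$.

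There are $\lfloor\frac1{12}\log_2t\rfloor$ doublings between $t^{1/4}$ and $t^{1/3}$. Hence $V(t^{1/4})/V(t^{1/3})=O(t^{-k})$ for every $k$. We also have $V(t^{1/4})\leq e^{Ct^{1/4}}$. Multiplying \eqref{eq:heat} by $V(t^{1/4})$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:thin}}

Let $t\geq1$. A point of $Y$ within distance $t^{1/4}$ of $X_t$ lies in $B(x,2t)$, which contains at most $(14t)^A$ points of $Y$. Lemma \ref{lem:heat} with $k=A+4$ gives
\[
\PP_x\big(d(X_t,Y)\leq t^{1/4}\big)\leq Ct^{-4}.
\]
Outside this event, $d(X_t,Y)^{-16}\leq t^{-4}$. This proves the first bound, the case $t=0$ being trivial. It also gives
\[
\EE_xL\leq1+(2r)^4+\sum_{t\geq(2r)^4}Ct^{-4}\leq Cr^4 .
\]
The last bound follows from \eqref{eq:khas}.\qed

\subsection{Proof of Lemma \ref{lem:tour}}

The argument is the packing bound used for greedy online Steiner trees \cite{IW}. For $u\geq1$, let $N(u)=\#\{i:\rho_i>u\}$. The point $z_0$ and the points $z_i$ with $\rho_i>u$ are at mutual distances greater than $u$. The path starts at $z_0$ and visits all of them. It therefore contains $N(u)$ edge-disjoint sections, each of total length greater than $u$. On each section, the sum of $\min(1,l_k/u)$ is at least $1$. Consequently
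\[
\sum_{i=1}^n\log^+\rho_i=\int_1^\infty N(u)\frac{du}u\leq\sum_{k=1}^n\int_1^\infty\min\Big(1,\frac{l_k}u\Big)\frac{du}u\leq\sum_{k=1}^n(1+\log^+l_k),
\]
as required.\qed

\end{document}
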